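\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{LINEARIZATION OF THE VORTEX ALGEBRA ON A SPHERE AND A LOBACHEVSKY PLANE}

\begin{abstract}
The relative motion of $N$ point vortices has a linear Poisson bracket on a plane and a quadratic one on a surface of nonzero constant curvature. We construct an analytic change of variables that turns the second bracket into the first and preserves collisions. It is the flow of an explicit equation in which the curvature serves as time. On a Lobachevsky plane it linearizes every level of timelike moment, for strengths of any signs. On a sphere it gives the algebra $u(N-1)$ outside a set of codimension two, for any strengths. We also find all levels of the moment on a sphere that can be described as a whole by a finite-dimensional Lie algebra. They are projective spaces and products of two-dimensional spheres.
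\end{abstract}

\section{Point vortices on surfaces of constant curvature}

\subsection*{Introduction}

Consider the surface with the metric $|d\zeta|^2/\sigma^2$, where $\sigma=1+\kappa|\zeta|^2$. Its curvature is $4\kappa$. For $\kappa=0$ it is a plane. For $\kappa>0$ it is a sphere of radius $R=1/(2\sqrt\kappa)$, with $\zeta=2R\tan(\theta/2)e^{\ii\varphi}$. For $\kappa<0$ it is a Lobachevsky plane, the disc $\sigma>0$.

Place $N\geqslant3$ vortices of strengths $\Gamma_i\ne0$ at the points $\zeta_i$, and write
$$
\av{u}=\sum_i\Gamma_iu_i,\qquad \Gamma=\sum_i\Gamma_i .
$$
The symplectic form is $\omega=d\lambda$, where
\begin{equation}\label{lam}
\lambda=\tfrac12\av{\Im(\bar\zeta\,d\zeta)/\sigma},\qquad
\omega(u,v)=\av{\Im(\bar uv)/\sigma^2}.
\end{equation}
On a plane and a sphere the Hamiltonian is
\begin{equation}\label{ham}
H=-\frac1{4\pi}\sum_{i<j}\Gamma_i\Gamma_j\ln M_{ij},\qquad
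M_{ij}=\frac{|\zeta_i-\zeta_j|^2}{\sigma_i\sigma_j},
\end{equation}
where $M_{ij}$ is the squared chord. On a Lobachevsky plane it is another function of the $M_{ij}$ \cite{NM}. The results on brackets below do not depend on the Hamiltonian.

The isometries give the integrals
\begin{equation}\label{int}
G=\av{\zeta/\sigma},\qquad I=\av{|\zeta|^2/\sigma},\qquad
f=\Gamma-2\kappa I .
\end{equation}
For $\kappa\neq0$ they form the moment vector ${\bf F}=(2\sqrt{|\kappa|}\,G,\,f)=\sum\Gamma_i{\bf n}_i$. Here ${\bf n}_i$ is the position of the vortex on the unit sphere, or on the upper sheet of the unit hyperboloid in Minkowski space. The \emph{shape space} is the space of configurations, collisions included, modulo orientation-preserving isometries. It inherits a Poisson bracket.

Borisov and Pavlov \cite{BP} wrote this bracket in terms of the $M_{ij}$ and the oriented areas or volumes $\triangle_{ijk}$. They found a linear algebra on a plane and a quadratic deformation of it on a sphere. For $\Gamma\neq0$ the linear algebra is pseudo-unitary \cite{BBM,O1}. The leaves of the quadratic algebra were classified for $N=3$ in \cite{BMB}, and a reduction in canonical variables was given in \cite{BKM}. Ohsawa \cite{O2} obtained Lie--Poisson equations for a lift of the spherical problem to $(\mathbb C^2)^N$. They contain $N-1$ auxiliary phases, which have to be removed by a further reduction. The curvature was used as a parameter by Montaldi and Tokieda \cite{MT} for vortex rings, and by Stoica \cite{S} for local continuation of planar motions.

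We show that the deformation of \cite{BP} is analytically trivial on large explicit domains (Theorem~\ref{main} and its corollaries). We also determine when a linearization is impossible (Theorems~\ref{zero} and~\ref{levels}).

In some cases general theorems already give an abstract symplectic equivalence. Near the total collision with $\Gamma\ne0$ this is the equivariant Darboux theorem \cite{GS}. For positive strengths, on a Lobachevsky plane or at large moment on a sphere, it is the theorem of Karshon and Ziltener \cite{KZ} on proper moment maps. Action--angle variables on dense subsets of the leaves are known from the theory of polygons \cite{KM,F}, and an equivalence between two curvatures is known for polygons in three-dimensional space \cite{KMT}. These results do not control the collision set, on which $H$ is singular. The map constructed here preserves all collisions and discrete symmetries. It also covers noncompact leaves with strengths of mixed signs, and continuous distributions of vorticity. The two ideas we borrow are the symplectic cross-section \cite{GS} and Moser's deformation method \cite{M}.

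\subsection*{Centred configurations and linear variables}

For $c\in\mathbb C$ let $V_c$ be the infinitesimal isometry $\delta\zeta=c+\kappa\bar c\zeta^2$. We have
$$
d(\zeta/\sigma)=(d\zeta-\kappa\zeta^2d\bar\zeta)/\sigma^2,\qquad
V_c\,\sigma=2\kappa\sigma\Re(\bar c\zeta),
$$
and therefore
\begin{equation}\label{V}
V_cG=fc,\qquad V_c\frac{|\zeta|^2}{\sigma}=\frac{2\Re(\bar c\zeta)}{\sigma},\qquad
\iota_{V_c}\omega=\Im(\bar c\,dG).
\end{equation}

Assume $\Gamma>0$; the case $\Gamma<0$ follows by changing all signs. The set of \emph{centred} configurations is
$$
S_\kappa=\{\zeta\in\mathbb C^N:\ \sigma_i>0,\ G=0,\ f>0\}.
$$
By (\ref{V}) it is an analytic submanifold. Its symplectic complement consists of the vectors $V_c$ and is transversal to it, so $S_\kappa$ is symplectic. The Hamiltonian field of an invariant function preserves $G$ and is tangent to $S_\kappa$. Hence brackets of invariant functions can be computed on $S_\kappa$.

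The quotient of $S_\kappa$ by the rotations $\zeta\mapsto e^{\ii\alpha}\zeta$ is an open part of the shape space:
\begin{itemize}
\item on a plane, the whole space;
\item on a Lobachevsky plane, the shapes with $\bf F$ timelike and future-directed;
\item on a sphere, the shapes with ${\bf F}\ne0$ and no vortex at $-{\bf F}/|{\bf F}|$.
\end{itemize}

We denote the points of $S_0=\{\av w=0\}$ by $w$. On this hyperplane $\{w_i,w_j\}=0$ and $\{w_i,\bar w_j\}=-2\ii A_{ij}$, where $A_{ij}=\delta_{ij}/\Gamma_i-1/\Gamma$. The variables $X_{ij}=w_i\bar w_j$ separate planar shapes and satisfy
\begin{equation}\label{lin}
\{X_{ij},X_{kl}\}=2\ii\,(A_{jk}X_{il}-A_{il}X_{kj}).
\end{equation}
If $p$ strengths are positive and $q$ are negative, this is the algebra $u(p-1,q)$ \cite{BBM,O1}. The planar $M_{ij}$ and $\triangle_{ijk}$ are linear combinations of the $X_{ij}$.

We shall also use Lambert's equal-area coordinate $b=\zeta/\sqrt\sigma$. In it $1/\sigma=1-\kappa|b|^2$ and
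\begin{equation}\label{lambert}
\lambda=\tfrac12\av{\Im(\bar b\,db)},\qquad I=\av{|b|^2},\qquad
G=\av{b\sqrt{1-\kappa|b|^2}}.
\end{equation}
Put
\begin{equation}\label{m}
m=\av{\zeta|b|^2}/f .
\end{equation}
Two identities hold on $S_\kappa$:
\begin{equation}\label{two}
\av\zeta=\kappa fm,\qquad \sum_j\Gamma_jM_{ij}=I+f|b_i|^2 .
\end{equation}
The first follows from $\zeta-\zeta/\sigma=\kappa\zeta|b|^2$. For the second, sum
$$
M_{ij}=\frac{|b_i|^2}{\sigma_j}+\frac{|b_j|^2}{\sigma_i}-\frac{2\Re(\zeta_i\bar\zeta_j)}{\sigma_i\sigma_j}
$$
over $j$ with the weights $\Gamma_j$, using $\av{1/\sigma}=\Gamma-\kappa I$ and $G=0$.

\section{Linearization of the vortex algebra}

\subsection*{The change of variables}

Consider the system
\begin{equation}\label{flow}
2\,\frac{d\zeta_i}{d\kappa}=\zeta_i|\zeta_i|^2+m+\kappa\,\bar m\,\zeta_i^2,
\qquad 1\leqslant i\leqslant N,
\end{equation}
where $m=m(\kappa,\zeta)$ is given by (\ref{m}). For a surface with parameter $\kappa_0$, let $\Phi$ send the initial value $\zeta(\kappa_0)\in S_{\kappa_0}$ to $w=\zeta(0)$. Write $\Gamma_{\min}=\min|\Gamma_i|$.

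\begin{theorem}\label{main}
Let $\Gamma>0$. The map $\Phi$ is a real-analytic open embedding into $S_0$, with the following domain.
\begin{enumerate}
\item[(a)] For $\kappa_0<0$ and strengths of any signs, it is defined on all of $S_{\kappa_0}$. Its image is $\{w\in S_0:\Gamma-2\kappa_0I>0\}$.
\item[(b)] For $\kappa_0>0$ and positive strengths, it is defined on all of $S_{\kappa_0}$. Its image is star-shaped. The configurations with $|{\bf F}|>\Gamma-2\Gamma_{\min}$ are mapped onto the ball $\kappa_0I<\Gamma_{\min}$.
\item[(c)] For $\kappa_0>0$ and strengths of any signs, it is defined near the total collision $\zeta=0$.
\end{enumerate}
In all cases $\Phi$ preserves $\lambda$, $\omega$ and $I$. It commutes with rotations, reflections and permutations of equal vortices. Moreover $w_i=g(\zeta_i)$, where $g$ is an area-preserving embedding of the domain $\{\sigma>0\}\subset\mathbb C$ into the plane, which depends on the configuration but not on $i$. In particular, $w_i=w_j$ if and only if $\zeta_i=\zeta_j$.
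\end{theorem}

Thus the functions $X_{ij}=w_i\bar w_j$ are analytic internal variables of the curved problem, and they obey exactly the planar relations (\ref{lin}). For positive strengths, part (a) identifies the whole shape space of a Lobachevsky plane with that of a plane.

The proof takes the next two subsections.

\subsection*{Invariants of the flow}

In the space of the variables $(\kappa,\zeta)$, the system (\ref{flow}) is the vector field
$$
Y=Y_0+\tfrac12V_m,\qquad\text{where}\quad Y_0\kappa=1,\quad Y_0\zeta_i=\tfrac12\zeta_i|\zeta_i|^2 .
$$
Since $Y_0\sigma=|\zeta|^2\sigma$, we have $Y_0b=0$. So $Y_0$ is differentiation in $\kappa$ at fixed $b$. By (\ref{lambert}), $Y_0I=0$ and $Y_0G=-\frac12\av{\zeta|b|^2}=-\frac12fm$. Together with (\ref{V}) this gives
$$
YG=0,\qquad YI=\Re(\bar mG).
$$
Hence $Y$ is tangent to the manifold $\widetilde S=\{(\kappa,\zeta):\zeta\in S_\kappa\}$, and $I$ is constant along its trajectories there.

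Regard $\Lambda=\frac12\av{\Im(\bar b\,db)}$ as a form in the space $(\kappa,\zeta)$. It restricts to $\lambda$ for each fixed $\kappa$. We have $\Lambda(Y_0)=0$ and $\iota_{Y_0}d\Lambda=0$. By (\ref{V}),
$$
\iota_Yd\Lambda=\tfrac12\Im(\bar m\,dG)+a\,d\kappa
$$
for some function $a$. On $\widetilde S$ the first term vanishes, and evaluation on $Y$ then gives $a=0$. Also, on $\widetilde S$,
$$
\Lambda(Y)=\tfrac14\av{\Im\bigl(\bar\zeta(m+\kappa\bar m\zeta^2)\bigr)/\sigma}
=\tfrac14\Im\bigl(m\bar G+\kappa f|m|^2\bigr)=0 .
$$
By Cartan's formula the flow preserves $\Lambda|_{\widetilde S}$. Therefore, wherever it is defined, it maps $S_\kappa$ to $S_{\kappa'}$ preserving $\lambda$ and $\omega$. It is an analytic open embedding because it is the flow of an analytic field. The symmetries stated in the theorem are symmetries of (\ref{flow}).

Once $m(\kappa)$ is known along a solution, all the $\zeta_i$ satisfy one and the same equation in a single complex variable. Its flow from $\kappa_0$ to $0$ is the map $g$. It preserves area, because $Y_0$ fixes $b$ and $V_m$ is an infinitesimal isometry. By uniqueness of solutions, distinct vortices stay distinct and coinciding ones stay together.

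For distinct vortices put $e_{ij}=(\bar\zeta_i-\bar\zeta_j)/(\zeta_i-\zeta_j)$, so that $|e_{ij}|=1$. Then
\begin{equation}\label{quot}
\frac{\zeta_i|\zeta_i|^2-\zeta_j|\zeta_j|^2}{\zeta_i-\zeta_j}
=|\zeta_i|^2+|\zeta_j|^2+\zeta_i\zeta_je_{ij}.
\end{equation}
Since $V_mM_{ij}=0$ and $Y_0\ln\sigma=|\zeta|^2$, we obtain
\begin{equation}\label{dM}
\frac{d}{d\kappa}\ln M_{ij}=\Re(\zeta_i\zeta_je_{ij}).
\end{equation}

\subsection*{Continuation of solutions}

Along a solution, $f=\Gamma-2\kappa I$ is an affine function of $\kappa$. If it is positive at $\kappa_0$, then between $0$ and $\kappa_0$
$$
f\geqslant f_*=\min(\Gamma,\,\Gamma-2\kappa_0I)>0 .
$$
So a solution can be continued as long as the $\zeta_i$ and $1/\sigma_i$ stay bounded. For $\kappa\leqslant0$ it suffices to bound the $b_i$, and for $\kappa\geqslant0$ it suffices to bound the $\zeta_i$.

\medskip
\emph{Case (a).} Put $s=-\kappa$, $B=\max|b_i|^2$ and $\gamma=\sum|\Gamma_i|$. We have $|\zeta_i|^2=|b_i|^2/(1+s|b_i|^2)$. Hence (\ref{dM}) and (\ref{two}) give
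\begin{equation}\label{est}
\Bigl|\frac{d\ln M_{ij}}{ds}\Bigr|\leqslant\frac{B}{1+sB}<\frac1s,\qquad
B\leqslant\frac{\gamma\max M_{ij}+|I|}{f_*}.
\end{equation}
Thus $M_{ij}$ and $B$ stay bounded on compact subintervals of $[\kappa_0,0)$, in both directions of time. A solution that starts at $\kappa=0$ with $\Gamma-2\kappa_0I>0$ exists for small $s$, and therefore reaches $\kappa_0$.

It remains to follow a solution from $\kappa_0$ as $s\to0$. By (\ref{est}),
\begin{equation}\label{contr}
\frac{d\ln(sM_{ij})}{d\ln s}\geqslant\frac1{1+sB}>0 .
\end{equation}
So $sM_{ij}$ decreases as $s$ decreases, and the second inequality in (\ref{est}) gives $sB\leqslant K$ for a constant $K$. Using (\ref{contr}) again, we get $sM_{ij}\leqslant Cs^\varepsilon$ with $\varepsilon=1/(1+K)$. Hence $B\leqslant C's^{\varepsilon-1}$, which is integrable at $s=0$. The first inequality in (\ref{est}) now bounds all $M_{ij}$, and the second bounds $B$. The solution reaches $\kappa=0$, and (a) is proved.

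\medskip
\emph{Case (b).} Put $\ell_i=\ln\sigma_i\geqslant0$. Then
$$
\frac{d\ell_i}{d\kappa}=|\zeta_i|^2+\kappa\Re(\bar m\zeta_i)\geqslant-\frac{\kappa^2|m|^2}4 .
$$
Summing the equalities and using (\ref{two}) and the positivity of the strengths, we find
$$
\frac{d\av\ell}{d\kappa}=\av{|\zeta|^2}+\kappa^2f|m|^2\geqslant f_*\kappa^2|m|^2 .
$$
Thus the integral of $\kappa^2|m|^2$ along the solution is at most $\av{\ell(\kappa_0)}/f_*$, and
$$
\ell_i(\kappa)\leqslant\ell_i(\kappa_0)+\frac{\av{\ell(\kappa_0)}}{4f_*},\qquad 0\leqslant\kappa\leqslant\kappa_0 .
$$
So $\sigma_i\leqslant K$ for a constant $K$. Let $\rho=\max|\zeta_i|$. By (\ref{m}), $|m|\leqslant I\rho/f_*$, and therefore
\begin{equation}\label{gron}
-\frac{d|\zeta_i|^2}{d\kappa}=-|\zeta_i|^4-\sigma_i\Re(\bar m\zeta_i)\leqslant\frac{KI}{f_*}\,\rho^2 .
\end{equation}
Gronwall's inequality bounds $\rho$, so the solution reaches $\kappa=0$.

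If $\zeta(\kappa)$ is a solution, so is $\sqrt t\,\zeta(t\kappa)$ for $0\leqslant t\leqslant1$. Hence the image is star-shaped.

Now let $w\in S_0$ satisfy $\kappa_0I<\Gamma_{\min}$. Along the solution starting from $w$ we have $|b_i|^2\leqslant I/\Gamma_i<1/\kappa_0$ and $f>\Gamma-2\Gamma_{\min}>0$. So it reaches $\kappa_0$, where $|{\bf F}|=f>\Gamma-2\Gamma_{\min}$. Conversely, a configuration with $|{\bf F}|>\Gamma-2\Gamma_{\min}$ has no vortex at $-{\bf F}/|{\bf F}|$. After centring it satisfies $\kappa_0I=(\Gamma-f)/2<\Gamma_{\min}$. This proves (b).

\medskip
\emph{Case (c).} The solution $\zeta\equiv0$ exists for all $\kappa$, so nearby solutions exist on $[0,\kappa_0]$.

\medskip
Finally we check that $g$ is defined on the whole domain $\sigma>0$. The function $m(\kappa)$ is bounded. For $\kappa_0>0$ the middle expression in (\ref{gron}), written for an arbitrary point $\zeta$, is bounded above, since the term $-|\zeta|^4$ dominates. For $\kappa_0<0$, formula (\ref{V}) gives
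$$
\Bigl|\frac{d|b|^2}{d\kappa}\Bigr|\leqslant|m|\,|b|\sqrt{1+|\kappa||b|^2}\leqslant C(1+|b|^2).
$$
In both cases the point can be followed to $\kappa=0$. Theorem~\ref{main} is proved.

\subsection*{Arbitrary strengths}

\begin{corollary}\label{sphere}
On a sphere let the strengths be arbitrary, with $\Gamma=0$ allowed. Let $E$ be the closed set where ${\bf F}=-t\,\mathrm{sign}(\Gamma_i)\,{\bf n}_i$ for some $i$ and some $t\geqslant0$. It has codimension at least two. Outside $E$, the shape space is analytically Poisson isomorphic to an open part of the planar shape space with the strengths $|\Gamma_i|$. Almost every trajectory avoids $E$, and so obeys Lie--Poisson equations on $u(N-1)^*$ throughout its existence.
\end{corollary}

\begin{proof}
The substitution ${\bf n}_i\to\mathrm{sign}(\Gamma_i){\bf n}_i$, $\Gamma_i\to|\Gamma_i|$ preserves $\omega$ and $\bf F$ and commutes with $SO(3)$. So we may take the strengths positive and apply Theorem~\ref{main}(b).

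At a point of $E$, for some $i$, the vector ${\bf F}_i=\sum_{j\neq i}\Gamma_j{\bf n}_j$ is nonzero and ${\bf n}_i=-{\bf F}_i/|{\bf F}_i|$. This equation defines a submanifold of codimension two. The trajectories that meet it fill a smooth image of a manifold of dimension $2N-1$, which has measure zero.
\end{proof}

For mixed signs this isomorphism preserves collisions of vortices of the same sign. The local map of Theorem~\ref{main}(c) preserves all collisions.

\begin{corollary}\label{lob}
On a Lobachevsky plane let the strengths be arbitrary. Every reduced level with timelike $\bf F$ is isomorphic to a level $I=\mathrm{const}$ of a planar problem of $N$ vortices with suitable strengths.
\end{corollary}

\begin{proof}
Write ${\bf F}=-\Gamma_{N+1}{\bf n}_{N+1}$ with ${\bf n}_{N+1}$ on the upper sheet. By the shifting construction \cite{GS}, the level is the reduction of a system of $N+1$ vortices at zero moment. This description is symmetric in the $N+1$ indices.

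Since the moment vanishes, both signs occur among these strengths. Let $T$ be their sum, and choose $j$ with $\Gamma_jT\leqslant0$. The other $N$ vortices have the moment $-\Gamma_j{\bf n}_j$ and the total strength $T-\Gamma_j$, which has the sign of $-\Gamma_j$. Theorem~\ref{main}(a) applies to them, after a change of all signs if necessary.
\end{proof}

Levels with spacelike or nonzero null moment are not considered here.

\subsection*{The case of zero total strength}

Call two shape spaces \emph{locally isomorphic} if there is a homeomorphism between neighbourhoods of their total collisions that matches these points and is a Poisson diffeomorphism elsewhere.

\begin{theorem}\label{zero}
For $\kappa\ne0$, the shape space is locally isomorphic to the planar one with the same strengths if and only if $\Gamma\ne0$.
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem~\ref{main}. Let $\Gamma=0$. Then the moment map is equivariant on the plane as well. In a small neighbourhood of the total collision, with that point removed, the isometry group acts freely. There the moment map is a submersion and the shape space has dimension $2N-3$. The corank of the bracket equals the dimension of the stabilizer of the moment, which is $1$ or $3$.

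For $\kappa\neq0$ the corank is $3$ exactly when ${\bf F}=0$. This set is empty or has dimension $2N-6$. For $\kappa=0$ the corank is $3$ exactly when $G=0$. This set has dimension $2N-5$, and it meets every punctured neighbourhood of the total collision because $N\geqslant3$. A Poisson diffeomorphism cannot match the two sets.
\end{proof}

\subsection*{Continuous vorticity}

Replace the set of indices by a compact metric space and the strengths by a finite signed measure on it. Let $\av{\cdot}$ be the integral, and let $\zeta$ be a continuous function. Then (\ref{flow}) is an analytic equation in the Banach space of continuous functions.

All identities above remain valid. Apart from the statement about the ball, the estimates used only maximum norms, the total variation $\gamma$ and, in (b), positivity of the measure. Bounds on $\zeta$, $1/\sigma$ and $1/f$ bound the right-hand side of (\ref{flow}), so the continuation criterion is also unchanged. Hence Theorem~\ref{main}, without the statement about the ball, holds in this setting.

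In particular, let $\zeta$ be the inclusion of the compact support of a centred distribution of vorticity that satisfies the hypotheses of (a) or (b). The area-preserving map $g$ carries this distribution to a centred planar one. On area-preserving variations, $\omega$ is the symplectic form of the Euler equations \cite{MW}, and $\Phi$ preserves it.

\section{Linearizable levels on a sphere}

\subsection*{Introduction}

Corollary~\ref{sphere} leaves out the set $E$. We now find the levels on which nothing has to be left out, allowing any Lie algebra and any smooth variables.

Let $L$ be a level $|{\bf F}|=\mathrm{const}$ in the shape space. Call it \emph{linearizable} if its points are separated by a finite-dimensional Lie algebra of functions on $L$, each the restriction of a smooth invariant function.

Form the list $l_1,\dots,l_n$ of the numbers $|\Gamma_1|,\dots,|\Gamma_N|,|{\bf F}|$, omitting the last one if it is zero. Then $L$ is the space of closed polygons in $\mathbb R^3$ with these sides, modulo rotations, and its symplectic structure is symmetric in the sides \cite{KM,HK}. It is compact and connected \cite{K}. We assume that it has more than one point. Then $n\geqslant4$, and each side is shorter than the sum of the others.

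A set of sides is \emph{long} or \emph{short} if its total length is greater or less than half the perimeter. The classes of polygons lying on a line are called \emph{degenerate}. There are finitely many of them, and their complement in $L$ is a symplectic manifold of dimension $2(n-3)$.

When there are no degenerate polygons we use two known facts.

First, $L$ is a K\"ahler manifold. It is biholomorphic to the quotient by $PSL(2,\mathbb C)$ of the set of $n$-tuples in $\mathbb{CP}^1$ in which every group of coinciding points is short \cite{KM}.

Second, by Hausmann and Knutson \cite{HK}, the ring $H^*(L;\mathbb Z)$ has generators $r,v_1,\dots,v_{n-1}$ of degree two and the following relations, in which $J\subset\{1,\dots,n-1\}$:
\begin{equation}\label{HK}
\begin{gathered}
v_i(v_i+r)=0;\qquad \prod_{i\in J}v_i=0\quad\text{if }J\cup\{n\}\text{ is long};\\
\sum_{\substack{J'\subset J\\ J'\cup\{n\}\ \text{short}}}r^{|J\setminus J'|-1}\prod_{i\in J'}v_i=0
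\quad\text{if }J\text{ is long}.
\end{gathered}
\end{equation}

\subsection*{Classification}

\begin{theorem}\label{levels}
The level $L$ is linearizable if and only if one of the following holds.
\begin{enumerate}
\item[(i)] Some side forms a long pair with every other side. Then $L$ is symplectomorphic to a coadjoint orbit $\mathbb{CP}^{n-3}$ of $u(n-2)$.
\item[(ii)] There are three sides any two of which form a long pair. Then $L$ is symplectomorphic to a coadjoint orbit $(S^2)^{n-3}$ of $so(3)^{n-3}$.
\end{enumerate}
\end{theorem}

The manifolds in (i) and (ii) are familiar examples of polygon spaces. The main content of the theorem is that no other level is linearizable. We first prove a property of flag manifolds, that is, of coadjoint orbits of compact groups.

\begin{lemma}
If $O$ is a flag manifold and $x,y$ are two distinct elements of a basis of $H^2(O;\mathbb Z)$, then $xy\ne0$.
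\end{lemma}

\begin{proof}
Write $O=\prod O_a$, where $O_a$ is a nontrivial orbit of a simple compact group with Cartan algebra $\mathfrak t_a$. By Borel's theorem \cite{B}, real classes of degree two are linear forms on $\bigoplus\mathfrak t_a$. Their product vanishes in cohomology exactly when, as a quadratic form, it equals $\sum c_aq_a$, where $q_a$ is the definite Killing form on $\mathfrak t_a$.

Suppose that $xy=0$. The form $xy$ has rank two and is indefinite. Hence exactly two coefficients are nonzero, say $c_1$ and $c_2$, and $\dim\mathfrak t_1=\dim\mathfrak t_2=1$. So $O_1=O_2=S^2$, and
$$
x=\alpha u_1+\beta u_2,\qquad y=\alpha'u_1+\beta'u_2,
$$
where $u_1,u_2$ are the integral generators of these spheres and the coefficients are integers. Now $xy=0$ means $\alpha\beta'+\beta\alpha'=0$. Then $\alpha\beta'-\beta\alpha'$ is even, so $x$ and $y$ are dependent modulo $2$. This is impossible for two elements of a basis.
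\end{proof}

\begin{proof}[Proof of Theorem~\ref{levels}]
\emph{Sufficiency.} In both cases every set of sides is long or short, so there are no degenerate polygons. Therefore every smooth function on $L$ extends to a smooth invariant function.

In case (i), let $l_n$ be the distinguished side. Regard it as the moment of $n-1$ vortices with the strengths $l_1,\dots,l_{n-1}$. The hypothesis reads $l_n>\sum_{i<n}l_i-2\min_{i<n}l_i$. Theorem~\ref{main}(b) identifies $L$ with a planar level $I=\mathrm{const}>0$, which is the stated orbit.

In case (ii), a set is short exactly when it contains at most one of the three distinguished sides. So the corresponding three points of $\mathbb{CP}^1$ are distinct and the others are arbitrary. Sending these three to $0,1,\infty$ gives a biholomorphism of $L$ with $(\mathbb{CP}^1)^{n-3}$. The K\"ahler form of $L$ is cohomologous to a product of round forms. The segment joining the two forms consists of K\"ahler forms, so Moser's theorem \cite{M} gives a symplectomorphism.

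\emph{Necessity.} Let a Lie algebra $\mathfrak g$ separate the points of $L$, and let $\mu:L\to\mathfrak g^*$ be the injective evaluation map. The Hamiltonian flows of elements of $\mathfrak g$ are complete, and $\mu$ intertwines them with the coadjoint action. These flows preserve the maximum norm of functions on $L$. So the adjoint group preserves a norm on $\mathfrak g$, and hence a scalar product. Thus $\mathfrak g$ is a compact Lie algebra, and its coadjoint orbits are flag manifolds.

Take a nondegenerate polygon $P$ at which $d\mu$ has maximal rank. The rank is constant near $P$ and $\mu$ is injective, so $d\mu$ is injective at $P$. Hence the Hamiltonian fields of $\mathfrak g$ span $T_PL$, and the orbit of $P$ under their flows is open in $L$. This orbit is also closed, since it equals $\mu^{-1}(O)$, where $O$ is the coadjoint orbit of $\mu(P)$. As $L$ is connected, the orbit is all of $L$. The flows of invariant functions preserve stabilizers in $SO(3)$. Consequently $L$ has no degenerate polygons and is homeomorphic to $O$.

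Let $l_n$ be a longest side. If some pair $\{i,j\}$ with $i,j<n$ is long, then so are $\{i,n\}$ and $\{j,n\}$, and (ii) holds. Otherwise the only relations of degree two in (\ref{HK}) are $v_i=0$ for the long pairs $\{i,n\}$. Then $H^2(L;\mathbb Z)$ has a basis consisting of $r$ and of those $v_i$ for which $\{i,n\}$ is short. If there is such an $i$, then $v_i$ and $v_i+r$ belong to a basis and have zero product, contrary to the lemma. So all pairs $\{i,n\}$ are long, and (i) holds.
\end{proof}

The level $|{\bf F}|=\sum|\Gamma_i|-2\Gamma_{\min}$ has more than one point and contains a degenerate polygon, so it is never linearizable. Therefore the bound in Theorem~\ref{main}(b) is sharp. It also follows that for no $N\geqslant3$ and no strengths can the whole spherical shape space be described by a linear bracket in smooth internal variables. Some exceptional set in Corollary~\ref{sphere} is unavoidable.

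For example, take $N\geqslant4$ vortices of unit strength. A level with more than one point is linearizable exactly when $N-2<|{\bf F}|<N$.

\section{The Hamiltonian and stationary states}

The manifold $S_\kappa$ is invariant under the vortex motion. So $\Phi$ carries the motion of centred configurations on a sphere, including their rotation about the centre, to a Hamiltonian motion in the planar phase space $S_0$. The curvature now enters only through the Hamiltonian $h=H\circ\Phi^{-1}$. By (\ref{dM}),
\begin{equation}\label{h}
h(w)=H_0(w)-\frac1{4\pi}\sum_{i<j}\Gamma_i\Gamma_j\int_0^{\kappa_0}\Re(\zeta_i\zeta_je_{ij})\,d\kappa,
\end{equation}
where $H_0$ is the planar Hamiltonian and $\zeta(\kappa)$ solves (\ref{flow}) with $\zeta(0)=w$. Since $|e_{ij}|=1$, the difference $h-H_0$ is bounded on compact subsets of the image of $\Phi$, even near collisions. By (\ref{flow}) and (\ref{quot}), the derivative $de_{ij}/d\kappa$ is bounded as well. Hence, as $R\to\infty$,
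$$
h=H_0-\frac1{16\pi R^2}\sum_{i<j}\Gamma_i\Gamma_j
\Re\frac{(X_{ii}-X_{ij})(X_{ji}-X_{jj})}{|w_i-w_j|^2}+O(R^{-4}),
$$
uniformly on bounded sets of collision-free configurations.

Stationary states in the domain of $\Phi$ correspond to the points where $dh=-\frac12\Omega\,dI$, and $\Omega$ is their angular velocity. Suppose that a configuration, with its strengths, is invariant under a nontrivial rotation about the centre. Then $m=0$ along the whole solution of (\ref{flow}), and $\Phi$ is just Lambert's projection $w_i=b_i$.

In particular, for a regular ring of $N$ vortices of strength $\Gamma_0$ at the colatitude $\theta_0<\pi/2$ we have $|w_i|^2=4R^2\sin^2(\theta_0/2)$, $I=N\Gamma_0|w_i|^2$ and
$$
h=-\frac{\Gamma_0^2N(N-1)}{8\pi}\ln\bigl(|w_i|^2(1-\kappa_0|w_i|^2)\bigr)+\mathrm{const}.
$$
Therefore
$$
\Omega=-2\,\frac{dh}{dI}=\frac{\Gamma_0(N-1)\cos\theta_0}{4\pi R^2\sin^2\theta_0},
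$$
in agreement with the angular velocity given in \cite{BP}.

\end{document}
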